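# A short route to posterior contraction in nonparametric inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Knapik and Salomond turns a posterior contraction rate for $Kf$ into one for $f$. We show that it is false as printed, because of a boundary case, and we prove the corrected statement in full generality by one set inclusion. This is in substance the original argument, and we do not claim to have simplified it. What we do simplify is the work needed to obtain rates. For Gaussian noise, one inequality with a short self-contained proof replaces the direct problem, the entropy bounds and the computation of a modulus of continuity. It gives their theorems on mildly ill-posed problems, severely ill-posed problems and spline priors, in slightly stronger form.

## 1. Introduction

In a statistical inverse problem the data $Y^n\sim P^n_{Kf}$ depend on the unknown $f$ only through $Kf$, where $K$ has no continuous inverse. Given a prior $\Pi$ and data generated by $f_0$, one asks how fast the posterior concentrates near $f_0$. The general theory of Ghosal, Ghosh and van der Vaart [6] and Ghosal and van der Vaart [7] answers this question for $Kf$. Rates for $f$ were obtained by explicit calculation for Gaussian priors [13, 14], and by Ray [15] for non-conjugate priors, using tests built from estimators as in [8].

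Knapik and Salomond [12] pass from $Kf$ to $f$ through a modulus of continuity on sets of high posterior mass. Similar changes of metric occur in [5, 10], and the device remains in use [1, 16]. Their main result, Theorem 2.1, is proved by a union bound of three lines. The length of their proofs comes from checking its hypotheses and bounding the modulus.

**We have not found a materially simpler proof of that theorem.** We correct its statement, determine exactly when the printed conclusion holds, and note that the underlying inequality is equivalent to the definition of the modulus. We then turn to its applications, where a real simplification is possible. Theorem 2.2 below bounds the posterior of $f$ directly. It uses the fact that, when $f$ is drawn from the prior and the data from the model, the residual $\sqrt n\,(Y^n-Kf)$ is white noise.

The closest earlier result to Theorem 2.2 is Theorem 3.1 of Gugushvili, van der Vaart and Yan [9]. It has hypotheses of the same two kinds, is set in smoothness scales, and is proved through the general testing theory. The least squares operators we use for splines are their Galerkin operators. Transferring exponentially rare events from the Bayesian joint law to the true law is an idea of Barron [2], developed by Kleijn [11]. Bounding the posterior denominator by Jensen's inequality is also standard [6]. Our contribution is a short arrangement of these ideas, which allows a family of operators and hence non-nested spline spaces.

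Section 2 contains the two general theorems. Sections 3 and 4 treat the sequence model and regression. Theorems 2.1, 3.1, 3.2 and 4.1 carry the numbers of their counterparts in [12]. Proofs are in Section 5, and Section 6 is a discussion.

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of $n$ and of $f_0$ in the class considered, and $a\asymp b$ if also $b\lesssim a$. Expectation under $f_0$ is $\mathrm E_0$. All sets and maps that we integrate are assumed measurable.

## 2. General theorem

Let $d$ and $d_K$ be metrics or semi-metrics on the parameter space $\mathcal F$ and on $K\mathcal F$. For $\mathcal S\subset\mathcal F$ and $\delta>0$ the modulus of continuity is

$$
\omega(\mathcal S,\delta)=\sup\{d(f,f_0): f\in\mathcal S,\ d_K(Kf,Kf_0)\le\delta\},
$$

with $\sup\emptyset=0$. Write $Q_n(\cdot)=\mathrm E_0\Pi(\cdot\mid Y^n)$, which is a probability measure on $\mathcal F$.

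Theorem 2.1 of [12] assumes that $Q_n(\mathcal S_n^c)\to0$ and $Q_n(d_K(Kf,Kf_0)\ge\delta_n)\to0$, where $\delta_n=M_n\epsilon_n>0$. It concludes that

$$
Q_n\bigl(d(f,f_0)\ge\omega(\mathcal S_n,\delta_n)\bigr)\to0. \tag{2.1}
$$

This can fail. Let $\Pi$ be the point mass at $f_0$ and let $\mathcal S_n=\{f_0\}$. Both hypotheses hold for every positive sequence $M_n$, but the modulus is zero, so the probability in (2.1) equals one. The correct statement has a strict inequality.

**Theorem 2.1.** *For any model, prior, sets $\mathcal S_n$ and numbers $\delta_n>0$, put $\omega_n=\omega(\mathcal S_n,\delta_n)$. Then*

$$
Q_n\bigl(d(f,f_0)>\omega_n\bigr)\le Q_n(\mathcal S_n^c)+Q_n\bigl(d_K(Kf,Kf_0)>\delta_n\bigr). \tag{2.2}
$$

*Suppose the right side tends to zero. Then $Q_n(d(f,f_0)\ge r_n)\to0$ for all $r_n>\omega_n$. Moreover, (2.1) holds if and only if $Q_n(d(f,f_0)=\omega_n)\to0$.*

In a dominated model the last condition holds whenever the prior gives no mass to spheres around $f_0$. The correction does not affect rates stated up to a constant factor.

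The radius in (2.2) is the best possible. If $0\le r<\omega_n$, some $g\in\mathcal S_n$ has $d_K(Kg,Kf_0)\le\delta_n$ and $d(g,f_0)>r$. For the point mass at $g$, inequality (2.2) with $r$ in place of $\omega_n$ would read $1\le0$. Thus $\omega_n$ is exactly the smallest radius for which (2.2) holds for all priors.

To obtain rates, we specialize to the Gaussian model

$$
Y^n=Kf+n^{-1/2}Z. \tag{2.3}
$$

Here $\mathcal F$ is a vector space with a Hilbert seminorm, and $K$ is a linear map into a separable Hilbert space $\mathbb H$. The coordinates of $Z$ in a fixed orthonormal basis of $\mathbb H$ are independent standard normal variables. We denote both norms by $\|\cdot\|$. The prior's concentration near the truth is measured by

$$
D_n=-\log\int e^{-n\|Kf-Kf_0\|^2/2}\,d\Pi(f).
$$

Restricting the integral to a ball gives, for every $\epsilon>0$,

$$
D_n\le n\epsilon^2/2-\log\Pi(\|Kf-Kf_0\|\le\epsilon). \tag{2.4}
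$$

**Theorem 2.2.** *Let $T>0$ satisfy $T\ge D_n$. Let $R_1,\dots,R_N:\mathbb H\to\mathcal F$, with $N\le e^T$, be linear maps that depend on finitely many coordinates and have rank at most $k$ and norm at most $A$. Suppose that*

$$
\max_j\|f_0-R_jKf_0\|\le\rho,\qquad \Pi\Bigl(\min_j\|f-R_jKf\|>\rho\Bigr)\le e^{-3T}. \tag{2.5}
$$

*Then*

$$
\mathrm E_0\Pi\Bigl(\|f-f_0\|>2\rho+8A\sqrt{(k+T)/n}\ \Bigm|\ Y^n\Bigr)\le4e^{-T/4}.
$$

The $R_j$ are approximate inverses of $K$. They serve only in the analysis and do not enter the prior.

## 3. Sequence white noise model

Let $Y_i=\kappa_if_i+n^{-1/2}Z_i$ for $i\ge1$, with $f\in\ell_2$, and put $\|f\|_\beta^2=\sum_i i^{2\beta}f_i^2$. The prior is $\Pi=\bigotimes_iN(0,\lambda_i)$.

### 3.1. Mildly ill-posed problems

Let $\kappa_i\asymp i^{-p}$ with $p\ge0$, and let $\lambda_i=i^{-1-2\alpha}$ with $\alpha>0$.

**Theorem 3.1.** *For all $\beta,L>0$ there is a constant $C$ such that*

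$$
\sup_{\|f_0\|_\beta\le L}\mathrm E_0\Pi\Bigl(\|f-f_0\|\ge Cn^{-\frac{\alpha\wedge\beta}{1+2\alpha+2p}}\Bigm|Y^n\Bigr)\to0.
$$

### 3.2. Severely and extremely ill-posed problems

Let $\kappa_i\asymp e^{-\gamma i^p}$ with $\gamma>0$ and $p\ge1$. For $\alpha\ge0$ and $\xi>0$ put $\lambda(x)=x^{-\alpha}e^{-\xi x^p}$, and let $k_n$ solve $n\lambda(k_n)e^{-2\gamma k_n^p}=1$. Take $\lambda_i=\lambda(i)$ for $i\le k_n$ and $\lambda_i=0$ otherwise.

**Theorem 3.2.** *For all $\beta,L>0$ there is a constant $C$ such that*

$$
\sup_{\|f_0\|_\beta\le L}\mathrm E_0\Pi\bigl(\|f-f_0\|\ge C(\log n)^{-\beta/p}\bigm|Y^n\bigr)\to0.
$$

In [12] both results have a sequence $M_n\to\infty$ in place of $C$. These priors are conjugate, and explicit calculations in the manner of [13, 14] give proofs of comparable length. The gain from Theorem 2.2 is larger in the next section, where no formula for the posterior is available.

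## 4. Regression

Let $Y_i=Kf(x_i)+\sigma\varepsilon_i$ for $i=1,\dots,n$, with fixed design, known $\sigma>0$ and independent standard normal errors. Put $\|g\|_n^2=n^{-1}\sum_i g(x_i)^2$, and write $|\cdot|$ for the Euclidean norm.

### 4.1. Numerical differentiation using a spline prior

Let $Kf(x)=\int_0^xf(u)\,du$ on $[0,1]$, and fix an integer $q\ge2$. Let $U_m$ and $V_m$ be the spaces of splines of orders $q$ and $q-1$ with simple interior knots $i/m$. With $J=m+q-1$, their B-spline bases are $(B_{j,q})_{j\le J}$ and $(B_{j,q-1})_{j\le J-1}$.

The prior of [12], a variant of the spline priors in [7, 17], draws $J\ge q$ from $\Pi_J$, draws $a\in\mathbb R^J$ from $\Pi_{a,J}$, and sets

$$
f=f_a=J\sum_{j=1}^{J-1}(a_{j+1}-a_j)B_{j,q-1}.
$$

Assume that for some $c_d,c_u>0$ and $t\ge0$, and all large $j$,

$$
\Pi_J(j\le J\le2j)\ge e^{-c_dj(\log j)^t},\qquad \Pi_J(J>j)\lesssim e^{-c_uj(\log j)^t}. \tag{4.1}
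$$

Assume also that for every $H'>0$ there is a $c$ such that, for large $n$, all $J\le\sqrt n$ and all $a^*\in[-H',H']^J$,

$$
\Pi_{a,J}(|a-a^*|\le1/n)\ge e^{-cJ\log n}. \tag{4.2}
$$

This is the coefficient condition of [12] at radius $1/n$, which we read as holding for each bound on the centre. Of the design conditions D1 and D2 of [12] we need one half each, uniformly in $J\le\sqrt n$:

$$
\Bigl\|\sum_jc_jB_{j,q}\Bigr\|_n^2\gtrsim\frac{|c|^2}{J},\qquad \Bigl\|\sum_jb_jB_{j,q-1}\Bigr\|_n^2\lesssim\frac{|b|^2}{J}. \tag{4.3}
$$

Let $\Theta(\beta,L,H)$ consist of the $\lfloor\beta\rfloor$ times differentiable functions with $\|f\|_\infty\le H$ and $|f^{(\lfloor\beta\rfloor)}(x)-f^{(\lfloor\beta\rfloor)}(y)|\le L|x-y|^{\beta-\lfloor\beta\rfloor}$ for $x\ne y$.

**Theorem 4.1.** *Assume (4.1)–(4.3), and put $r=(1\vee t)(\beta+1)/(2\beta+3)$. For all $L,H>0$ there is a constant $C$ such that*

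$$
\sup_{0<\beta\le q-1}\ \sup_{f_0\in\Theta(\beta,L,H)}\mathrm E_0\Pi\Bigl(\|f-f_0\|_n\ge Cn^{-\frac{\beta}{2\beta+3}}(\log n)^{3r-t}\Bigm|Y^n\Bigr)\to0.
$$

The power of the logarithm in [12] is $3r$.

### 4.2. Deconvolution

Theorem 4.2 of [12] asserts contraction in $L_2(\mathbb R)$ when $K$ is a convolution. Its only condition on the design is $|x_i|\le c_x\log n$, and this is not sufficient.

Take all $x_i=0$. The linear functional $g\mapsto Kg(0)$ vanishes at some nonzero smooth $g$ supported in $(0,1)$. After rescaling $g$, both $f_0=0$ and $f_0=g$ satisfy the assumptions of that theorem. They give the same law for the data, so the posterior cannot contract at both. We do not prove a repaired version here.

## 5. Proofs

### 5.1. Proof of the main theorem

*Proof of Theorem 2.1.* A supremum is an upper bound, so

$$
\{d(f,f_0)>\omega_n\}\subset\mathcal S_n^c\cup\{d_K(Kf,Kf_0)>\delta_n\}.
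$$

Applying $Q_n$ gives (2.2). The other assertions follow because $\{d\ge r_n\}\subset\{d>\omega_n\}$, and $\{d\ge\omega_n\}$ is the disjoint union of $\{d>\omega_n\}$ and $\{d=\omega_n\}$. ∎

### 5.2. Proof of the Gaussian inequality

We use a standard tail bound. If the $Z_i$ are independent standard normal variables and $0\le a_i\le a$, then

$$
\Pr\Bigl(\sum_ia_iZ_i^2>2\sum_ia_i+4ax\Bigr)\le e^{-x}. \tag{5.1}
$$

It follows from Markov's inequality and $\mathrm Ee^{a_iZ_i^2/(4a)}=(1-a_i/(2a))^{-1/2}\le e^{a_i/(2a)}$.

*Proof of Theorem 2.2.* Put $h_f=\sqrt n(Kf-Kf_0)$ and $Z=\sqrt n(Y^n-Kf_0)$. The likelihood ratio of $f$ to $f_0$ is $\Lambda_f=e^{\langle Z,h_f\rangle-\|h_f\|^2/2}$. The posterior is $\Lambda_f\,d\Pi(f)/I$, where $I=\int\Lambda_f\,d\Pi$.

*The denominator.* Let $\nu$ be the probability measure $d\nu=e^{D_n-\|h_f\|^2/2}\,d\Pi$, and let $\bar h=\int h_f\,d\nu$. By Jensen's inequality,

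$$
I=e^{-D_n}\int e^{\langle Z,h_f\rangle}d\nu\ge e^{-T+\langle Z,\bar h\rangle},\qquad \frac{\|\bar h\|^2}{2}\le\log\int e^{\|h_f\|^2/2}d\nu=D_n\le T.
$$

So $\langle Z,\bar h\rangle$ is centred normal with variance at most $2T$, and $P_0(I<e^{-2T})\le e^{-T/4}$.

*The residual.* Let $G=\{z:\max_j\|R_jz\|\le4A\sqrt{k+T}\}$. For white noise $z$, the variable $\|R_jz\|^2$ is a weighted sum of at most $k$ squared independent standard normals, with weights at most $A^2$. By (5.1) with $x=4T$, white noise lies outside $G$ with probability at most $Ne^{-4T}\le e^{-3T}$.

Call $f$ *bad* if $\min_j\|f-R_jKf\|>\rho$, or if its residual $W_f=\sqrt n(Y^n-Kf)$ lies outside $G$. Under $P_{Kf}$ this residual is white noise. By Fubini's theorem and (2.5),

$$
\mathrm E_0\bigl[I\,\Pi(f\text{ bad}\mid Y^n)\bigr]=\int P_{Kf}(f\text{ bad})\,d\Pi(f)\le2e^{-3T}.
$$

Splitting according to whether $I\ge e^{-2T}$ gives $\mathrm E_0\Pi(f\text{ bad}\mid Y^n)\le e^{-T/4}+2e^{-T}$.

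*The conclusion.* For every $j$,

$$
f-f_0=(f-R_jKf)-(f_0-R_jKf_0)+n^{-1/2}R_j(Z-W_f).
$$

If $Z\in G$ and $f$ is not bad, then for some $j$ the right side has norm at most $2\rho+8A\sqrt{(k+T)/n}$. The probability to be bounded is therefore at most $e^{-3T}+e^{-T/4}+2e^{-T}\le4e^{-T/4}$. ∎

### 5.3. Proofs for Section 3

We use the single operator $R_1y=(\kappa_i^{-1}y_i\mathbf 1_{i\le k})_i$. Then $\|f-R_1Kf\|^2=\sum_{i>k}f_i^2$, which is at most $L^2k^{-2\beta}$ for $f=f_0$. With $s_i=n\lambda_i\kappa_i^2$, a Gaussian integral in each coordinate gives

$$
\begin{aligned}
2D_n&=\sum_i\log(1+s_i)+\sum_i\frac{n\kappa_i^2f_{0,i}^2}{1+s_i}\\
&\le\sum_i\log(1+s_i)+L^2\max_{i\le k}\frac{i^{-2\beta}}{\lambda_i}+L^2\sup_{i>k}n\kappa_i^2i^{-2\beta}.
\end{aligned} \tag{5.2}
$$

*Proof of Theorem 3.1.* Let $k=\lceil n^{1/(1+2\alpha+2p)}\rceil$ and $\eta=k^{-(\alpha\wedge\beta)}$. Since $s_i\lesssim(k/i)^{1+2\alpha+2p}$,

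$$
\sum_i\log(1+s_i)\le k\int_0^\infty\log(1+Cx^{-1-2\alpha-2p})\,dx\lesssim k.
$$

The other two terms in (5.2) are $\lesssim1+k^{1+2\alpha-2\beta}$. We may therefore take $T=C_1k^{1+2\alpha}\eta^2\ge k$, with $C_1$ large.

By (5.1), the prior probability that $\sum_{i>k}f_i^2$ exceeds $2\sum_{i>k}\lambda_i+12T\lambda_k$ is at most $e^{-3T}$. This threshold is $\lesssim\eta^2$, so (2.5) holds with $\rho\lesssim\eta$. Finally $A\lesssim k^p$, so $A^2(k+T)/n\lesssim\eta^2$. Theorem 2.2 applies. ∎

*Proof of Theorem 3.2.* Let $k=k_n$. Then $k^p/\log n\to1/(\xi+2\gamma)$, so $1/\lambda(k)$ exceeds a positive power of $n$. The first term in (5.2) is $\lesssim k\log n$. The function $x^{-2\beta}/\lambda(x)$ eventually increases to infinity, and $ne^{-2\gamma k^p}=1/\lambda(k)$. Hence the other two terms are $\lesssim k^{-2\beta}/\lambda(k)$.

We may thus take $T=C_1k^{-2\beta}/\lambda(k)$, which exceeds $k$ for large $n$. Under the prior $R_1Kf=f$ almost surely, so (2.5) holds with $\rho=Lk^{-\beta}$. Also $A^2/n\lesssim e^{2\gamma k^p}/n=\lambda(k)$. The radius in Theorem 2.2 is therefore $\lesssim k^{-\beta}\asymp(\log n)^{-\beta/p}$. ∎

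### 5.4. Proof for Section 4

We use the following classical facts, with constants depending only on $q$. See [4, Chapters IX–XII], and [3] for the third.

* **(S1)** The B-splines of a given order are nonnegative and sum to one, and $\max_j|b_j|\lesssim\|\sum_jb_jB_{j,q-1}\|_\infty$.
* **(S2)** The derivative of $\sum_jc_jB_{j,q}$ is $\sum_jb_jB_{j,q-1}$, where $|b_j|\lesssim m|c_{j+1}-c_j|$.
* **(S3)** If $g\in C^\ell[0,1]$ and $\ell\le q-1$, some $u\in U_m$ satisfies $\|u-g\|_\infty\lesssim m^{-\ell}\sup_{|x-y|\le1/m}|g^{(\ell)}(x)-g^{(\ell)}(y)|$.

All constants below are uniform in $0<\beta\le q-1$.

**Lemma 5.1.** *For $f_0\in\Theta(\beta,L,H)$ and every $m$, there is a $v_m\in V_m$ with $\|v_m-f_0\|_\infty\lesssim m^{-\beta}$ and $\|Kv_m-Kf_0\|_\infty\lesssim m^{-\beta-1}$.*

*Proof.* Put $g=Kf_0$ and $\ell=\lceil\beta\rceil$. Then $g^{(\ell)}$ is Hölder of exponent $\beta-\ell+1$, with bounded constant. For non-integer $\beta$ this is the definition. For integer $\beta$, a $\beta$th finite difference with step $1/\beta$ shows that $|f_0^{(\beta)}|\le(2\beta)^\beta H$ at some point, so $\|f_0^{(\beta)}\|_\infty\le(2\beta)^\beta H+L$.

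By (S3) there is a $u\in U_m$ with $\|u-g\|_\infty\lesssim m^{-\beta-1}$. Put $v_m=u'$. The second bound holds because $Kv_m=u-u(0)$ and $g(0)=0$.

On each knot interval, a Taylor polynomial $P$ of $g$ of degree $\ell$ satisfies $|P-g|\lesssim m^{-\beta-1}$ and $|P'-f_0|\lesssim m^{-\beta}$. On that interval $u-P$ is a polynomial of degree less than $q$. Markov's inequality for polynomials gives $\sup|u'-P'|\le2q^2m\sup|u-P|\lesssim m^{-\beta}$, which proves the first bound. ∎

*Proof of Theorem 4.1.* The value of $\sigma$ affects only constants, so let $\sigma=1$. The model is then (2.3), with $\mathbb H=\mathbb R^n$ and both spaces normed by $\|\cdot\|_n$. Put

$$
\theta=1\vee t,\qquad \mu=\bigl\lceil(n/(\log n)^\theta)^{1/(2\beta+3)}\bigr\rceil.
$$

Then $\log\mu\asymp\log n$, $\mu\lesssim n^{1/3}$ and $n\mu^{-2\beta-2}\asymp\mu(\log n)^\theta$.

*Prior mass.* Let $\mu+q\le J\le2(\mu+q)$ and $m=J-q+1$, and write $v_m=\sum_jb_jB_{j,q-1}$. By (S1) the $b_j$ are bounded. So are the numbers $a_j^*=J^{-1}\sum_{i<j}b_i$, and $f_{a^*}=v_m$. If $|a-a^*|\le1/n$, then $\|f_a-v_m\|_\infty\le2J/n$, and hence

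$$
\|Kf_a-Kf_0\|_\infty\lesssim\mu^{-\beta-1}+\mu/n.
$$

By (2.4), (4.1) and (4.2), we may take $T=C_1\mu(\log n)^\theta$. By (4.1) again, $\Pi_J(J>M)\le e^{-3T}$ for $M=\lceil C_2\mu(\log n)^{\theta-t}\rceil$ with $C_2$ large. Note that $\mu\le M\lesssim T$, and that $2M+q\le\sqrt n$ for large $n$.

*Approximate inverses.* Let $M\le m\le2M$ and $v\in V_m$. Then $Kv=\sum_jc_jB_{j,q}\in U_m$, and (S2) and (4.3) give

$$
\|v\|_n^2\lesssim m^2|c|^2/J\lesssim m^2\|Kv\|_n^2. \tag{5.3}
$$

Let $R_my$ minimize $\|y-Kv\|_n$ over $v\in V_m$. The minimizer is unique by (4.3). It is linear in $y$, and $R_mKv=v$ on $V_m$. The rank of $R_m$ is at most $2M+q$. Since $KR_m$ is an orthogonal projection, (5.3) gives $\|R_m\|\lesssim M$. There are $M+1\le e^T$ such operators.

*Condition (2.5).* By Lemma 5.1,

$$
\|f_0-R_mKf_0\|_n=\|(f_0-v_m)+R_m(Kv_m-Kf_0)\|_n\lesssim M^{-\beta}.
$$

A prior draw $f$ with $J\le M$ lies in $V_{m'}$ for some $m'\le M$. The interval $[M,2M]$ contains a multiple $m$ of $m'$. Then $V_{m'}\subset V_m$, so $R_mKf=f$. Thus (2.5) holds with $\rho\lesssim M^{-\beta}$.

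Since $T/n\asymp\mu^{-2\beta-2}$, the radius in Theorem 2.2 is bounded by a multiple of

$$
M^{-\beta}+M\sqrt{T/n}\lesssim\mu^{-\beta}(\log n)^{\theta-t}\le n^{-\frac{\beta}{2\beta+3}}(\log n)^{\frac{\theta\beta}{2\beta+3}+\theta-t}.
$$

The last exponent equals $3r-t$, and $T\to\infty$ uniformly in $\beta$. ∎

## 6. Discussion

The corrected main theorem of [12] holds in every model and is the definition of the modulus followed by a union bound. Its proof leaves essentially nothing to remove.

Theorem 2.2 is less general, since it requires Gaussian noise and a linear operator. In that setting it reduces the derivation of a rate to two tasks: bounding $D_n$ and choosing approximate inverses. No contraction theorem for $Kf$, covering number or Gaussian small ball estimate is used. The event $\{Z\notin G\}$ can be read as a test, so the difference from [9, 15] is one of economy rather than principle. Finding design conditions under which the deconvolution theorem of [12] holds remains a separate problem.
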